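# Endomorphism monoids of countable structures: completeness modulo units and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Schneider characterised the endomorphism monoids of countable structures by the existence of a complete left non-expansive ultrametric. We strengthen their theorem: for Polish monoids, completeness is needed only modulo the units. This yields a metric-free characterisation of the endomorphism monoids of ω-categorical structures. We then show that the general problem is $\mathbf\Sigma^1_2$-complete, so it has no criterion as simple as the Becker–Kechris criterion for groups. Finally, we show that the Bodirsky–Schneider extension to clones is false as stated, and we prove a correct one.

## 1. Known and new results

Endomorphism monoids and polymorphism clones carry the topology of pointwise convergence. Structures are nonempty, and "countable" includes finite. Call a topological monoid **representable** if it is topologically isomorphic to $\operatorname{End}(\Gamma)$ for a countable structure $\Gamma$. A pseudometric $d$ on a monoid is *left non-expansive* if $d(mx,my)\le d(x,y)$ for all $m,x,y$.

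### Previous results

Becker and Kechris [BK] showed that the automorphism groups of countable structures are exactly the Polish groups whose open subgroups form a base at the identity. Bodirsky and Schneider [BS, Theorem 2] proved that a topological monoid $M$ is representable if and only if

> **(BS)** $M$ is separable and has a compatible complete left non-expansive ultrametric.

Their characterisation for ω-categorical structures [BS, Theorem 3] places two further conditions on this ultrametric. One is a finite generation property. The other is approximate oligomorphicity of the unit group, which concerns all powers $M^n$. They also state a characterisation of polymorphism clones [BS, Theorem 5].

Later work treats embeddings into $\mathbb N^{\mathbb N}$ that need not be closed. Elliott et al. [E, Theorem 5.5] characterise these by one-sided congruences. Bardyla, Elliott, Mitchell and Péresse [BEMP] treat commutative, compact and certain Clifford semigroups. Megrelishvili and Shlossberg [MS] give characterisations by compactifications and dualities. For closed embeddings, that is, for endomorphism monoids, I know of no improvement on [BS].

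### New results

Let $G$ be a subgroup of the group of units of $M$. It acts on $M^2$ by $g(x,y)=(gx,gy)$. Write $G\backslash M^2$ for the orbit space with the quotient topology, and $[x,y]$ for the orbit of $(x,y)$. This space need not be Hausdorff. We therefore use pseudometrics on it, and "compact" does not include "Hausdorff".

**Theorem A.** *Let $M$ be a topological monoid and $G$ any subgroup of its group of units. The following are equivalent.*

1. *$M$ is representable.*
2. *$M$ is Polish, inversion is continuous on $G$, and $G\backslash M^2$ has a compatible complete ultra-pseudometric for which the maps $x\mapsto[1,mx]$, $m\in M$, are equicontinuous at each point of $M$.*

*With "ultra" deleted, condition 2 characterises the closed monoids of non-expansive self-maps of complete separable metric spaces.*

The case $G=\{1\}$, with the maximum metric on $M^2$, recovers the sufficiency of (BS). For larger $G$, we no longer assume that any left non-expansive metric on $M$ is complete. If the orbit space is compact, completeness and equicontinuity both become automatic. This gives the next theorem.

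Following Ryll-Nardzewski, call a countable many-sorted structure *ω-categorical* if its automorphism group has finitely many orbits on each finite product of sorts. Endomorphisms preserve sorts.

**Theorem B.** *Let $M$ be a topological monoid with unit group $G$. Then $M$ is topologically isomorphic to the endomorphism monoid of a countable many-sorted ω-categorical structure if and only if*

- *(i) $M$ is Polish and inversion is continuous on $G$, and*
- *(ii) $G\backslash M^2$ is compact and has a base of clopen sets.*

*The structure can be taken one-sorted if and only if, in addition,*

- *(iii) some $G$-invariant open neighbourhood of the diagonal in $M^2$ contains no congruence of $M$ other than equality.*

Unlike [BS, Theorem 3], this postulates no invariant metric or uniformity, and it involves only $M^2$.

One might hope for an equally simple criterion for all countable structures. The next theorem rules this out. Let $F(U)$ be the Effros Borel space of closed subsets of a Polish space $U$. Let $\mathfrak b$ be the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.

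**Theorem C.**

1. *For every Polish monoid $U$, the representable closed submonoids form a $\mathbf\Sigma^1_2$ subset of $F(U)$. For some commutative Polish submonoid $U$ of $\mathbb N^{\mathbb N}$, this set is $\mathbf\Sigma^1_2$-complete.*
2. *This $U$ has a compatible left non-expansive ultrametric and a compatible complete left non-expansive metric, but it is not representable.*
3. *There is a countable, commutative, locally compact Polish monoid $L$ for which the least cardinality of a structure $\Gamma$ with $\operatorname{End}(\Gamma)\cong L$, as topological monoids, is exactly $\mathfrak b$.*

By part 1, representability has no Borel, analytic, coanalytic or even $\mathbf\Pi^1_2$ characterisation.

In Section 6 we refute [BS, Theorem 5]. We replace it by **Theorem D**, which characterises the polymorphism clones of countable structures and so answers [P, Question 14].

## 2. Preliminaries

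The closed submonoids of $\Omega^\Omega$ are exactly the endomorphism monoids of structures on $\Omega$: take as relations the sets $M\bar a$ for finite tuples $\bar a$. The analogous statements for sorted sets and for clones are also standard. For descriptive set theory we follow [K].

An *open left congruence* on $M$ is an equivalence relation $\rho$ with open classes such that $x\mathrel\rho y$ implies $mx\mathrel\rho my$. A family $\mathcal R$ of these is *basic* if it is downward directed and the classes of its members form a base of $M$. A net is *$\mathcal R$-Cauchy* if, for each $\rho\in\mathcal R$, it eventually stays in one $\rho$-class. The family is *complete* if every such net converges.

The following is the construction of [BS].

**Lemma 1.** *Let $M$ be a Hausdorff topological monoid with a basic family $\mathcal R$. The action $x[a]_\rho=[xa]_\rho$ on $\Omega=\bigsqcup_{\rho\in\mathcal R}M/\rho$ is a topological embedding $M\to\Omega^\Omega$. Its image is closed if $\mathcal R$ is complete.*

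*Hence, for infinite $\kappa$, a separable Hausdorff monoid is the endomorphism monoid of a structure of size at most $\kappa$ if and only if it has a complete basic family of size at most $\kappa$.*

*Proof.* Each map $x\mapsto[xa]_\rho$ is locally constant, so the homomorphism is continuous. The identity $x[1]_\rho=[x]_\rho$ shows that it is a topological embedding. It also shows that a net whose image converges in $\Omega^\Omega$ is $\mathcal R$-Cauchy, which gives closedness.

If $M$ is separable, each $M/\rho$ is countable. Conversely, on $\operatorname{End}(\Gamma)$ the relations "agree on $A$", for finite $A\subseteq\Gamma$, form a complete basic family. ∎

The quotient map $M^2\to G\backslash M^2$ is open, because $G$ acts by homeomorphisms.

**Lemma 2.** *Let $M$ be metrisable and suppose $[x_i,y_i]\to[x,y]$. Then $(g_ix_i,g_iy_i)\to(x,y)$ for some $g_i\in G$.*

*Proof.* Every open ball about $(x,y)$ has open image, so it meets the orbit of $(x_i,y_i)$ for all large $i$. Thus the distance from $(x,y)$ to these orbits tends to $0$. ∎

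Now let $d$ be a compatible left non-expansive metric on $M$. Units act isometrically on the left, since their inverses are also non-expansive. For units $g,h$ we therefore have

$$d(g^{-1},h^{-1})=d(1,gh^{-1}).\tag{1}$$

So inversion is continuous on the unit group.

Let $d_2$ be the maximum metric on $M^2$. We use the usual orbit pseudometric (as in [BT]):

$$\delta_d(Gp,Gq)=\inf_{g\in G}d_2(p,gq).$$

**Lemma 3.** *The pseudometric $\delta_d$ induces the quotient topology. It is complete if $d$ is, and it is an ultra-pseudometric if $d$ is an ultrametric.*

*Proof.* Symmetry and the (strong) triangle inequality hold because $G$ acts isometrically. Open $\delta_d$-balls are the images of open $d_2$-balls, which gives compatibility.

A $\delta_d$-Cauchy sequence has a subsequence with consecutive distances less than $2^{-i}$. Choose representatives $p_i$ inductively with $d_2(p_i,p_{i+1})<2^{-i}$. If $d$ is complete, these converge, and hence so does the original sequence. ∎

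## 3. Proof of Theorem A

The key step is a Baire category argument. It is related to Vaught transforms and to Becker's use of left Cauchy sequences in Polish group actions [Be].

**Proposition 4 (automatic completeness).** *Let $M$ be a Polish monoid, $d$ a compatible left non-expansive metric, and $(x_i)$ a $d$-Cauchy sequence. Suppose there are units $g_i$ such that both $(g_i)$ and $(g_ix_i)$ converge in $M$. Then $(x_i)$ converges in $M$.*

*Proof.* Let $H$ be the full unit group. By (1), the map $h\mapsto(h,h^{-1})$ is a homeomorphism of $H$ onto the closed set $\{(a,b)\in M^2:ab=ba=1\}$. So $H$ is Polish.

Let $\widehat M$ be the completion of $(M,d)$. The left action of $H$ extends to an isometric action on $\widehat M$. Put
$$y=\lim x_i\in\widehat M,\qquad z=\lim g_ix_i\in M.$$
Since $d(g_iy,g_ix_i)=d(y,x_i)\to0$, we have $g_iy\to z$. The map $h\mapsto hy$ is continuous on $H$, being the uniform limit of the maps $h\mapsto hx_i$.

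As $M$ is Polish, $M=\bigcap_nO_n$ for some open sets $O_n\subseteq\widehat M$. Each set
$$H_n=\{h\in H:hy\in O_n\}$$
is open. We claim that it is dense.

Fix $h\in H$ and $\varepsilon>0$. Choose $j$ with $d(g_i,g_j)<\varepsilon$ for all $i\ge j$, and put $h_i=hg_j^{-1}g_i$. Then
$$d(h_i,h)=d(g_i,g_j)<\varepsilon\quad(i\ge j),\qquad h_iy\to hg_j^{-1}z\in M\subseteq O_n.$$
So $h_i\in H_n$ for large $i$, which proves the claim.

By the Baire category theorem, some $h$ lies in every $H_n$. Then $hy\in M$, and so $y=h^{-1}(hy)\in M$. ∎

**Proof of Theorem A.** We show that condition 2 is equivalent to (BS), both with and without "ultra".

If $d$ witnesses (BS), then condition 2 follows from (1), Lemma 3, and the inequality $\delta_d([1,mx],[1,my])\le d(x,y)$.

Conversely, let $\delta$ witness condition 2. We may assume $\delta\le1$. Define
$$d(x,y)=\sup_{m\in M}\delta([1,mx],[1,my]).$$
This is a left non-expansive pseudometric, and it is an ultra-pseudometric if $\delta$ is.

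*Compatibility.* If $x_i\to x$, then $d(x_i,x)\to0$ by equicontinuity. Suppose conversely that $d(x_i,x)\to0$. Then $[1,x_i]\to[1,x]$, so Lemma 2 gives $g_i\in G$ with $g_i\to1$ and $g_ix_i\to x$. Continuity of inversion yields
$$x_i=g_i^{-1}(g_ix_i)\to x.$$
Applied to constant sequences, this also shows that $d$ separates points. So $d$ is a compatible metric.

*Completeness.* Let $(x_i)$ be $d$-Cauchy. Then $([1,x_i])$ is $\delta$-Cauchy, so it converges to some $[e,z]$. Lemma 2 gives $g_i\in G$ with $g_i\to e$ and $g_ix_i\to z$. By Proposition 4, $(x_i)$ converges. This proves (BS), and with it the ultrametric statement.

For the metric statement, let $d$ be a compatible complete left non-expansive metric on a separable monoid $M$. Left translation embeds $M$ topologically in the monoid of non-expansive self-maps of $(M,d)$. The image is closed, because pointwise convergence of translations $\lambda_{x_i}$ forces convergence of $x_i=\lambda_{x_i}(1)$.

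Conversely, let $(X,r)$ be a complete metric space with a dense sequence $(a_n)$. On any closed monoid of non-expansive self-maps of $X$,
$$\sum_n2^{-n}\min\{1,r(fa_n,f'a_n)\}$$
defines a compatible, separable, complete, left non-expansive metric. ∎

## 4. Proof of Theorem B

### Necessity

Let $M=\operatorname{End}(\Gamma)$ with $\Gamma$ ω-categorical, so that $G=\operatorname{Aut}(\Gamma)$. Condition (i) is clear.

Enumerate $\Gamma$ as $a_0,a_1,\dots$. For $x\ne y$, let $d(x,y)=2^{-n}$, where $n$ is least with $xa_n\ne ya_n$. By Lemma 3, $\delta_d$ is a compatible complete ultra-pseudometric.

Put $\bar a=(a_0,\dots,a_{n-1})$. The tuples $(x\bar a,y\bar a)$ lie in a fixed finite product of sorts, so they fall into finitely many $G$-orbits. Two pairs giving the same orbit have $\delta_d$-distance at most $2^{-n}$. Hence $\delta_d$ is totally bounded, and (ii) follows.

If $\Gamma$ is one-sorted, choose a finite set $A$ meeting every $G$-orbit of $\Gamma$. Let $W=\{(x,y):x|_A=y|_A\}$. Suppose a congruence contained in $W$ relates $x$ and $y$. Then $xg|_A=yg|_A$ for all $g\in G$, so $x=y$. This proves (iii).

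### Sufficiency

Assume (i) and (ii). Compactness says that every cover of $M^2$ by invariant open sets has a finite subcover.

**Step 1: $M$ is representable.** This step adapts the compactness argument behind Numakura's theorem on profinite semigroups [N].

The space $G\backslash M^2$ is second countable, being an open image of $M^2$. As it is compact, it has only countably many clopen sets. List them as $B_0,B_1,\dots$. Put $\delta(p,q)=2^{-n}$ for the least $n$ such that $B_n$ separates $p$ and $q$, and put $\delta(p,q)=0$ if there is none. This is a compatible ultra-pseudometric, and it is complete by compactness.

To prove equicontinuity, fix $x\in M$ and an invariant clopen set $W\subseteq M^2$. For a neighbourhood $O$ of $x$, let $T_O$ be the interior of
$$\{(z,m)\in M^2:\ \mathbf 1_W(z,my)=\mathbf 1_W(z,mx)\text{ for all }y\in O\}.$$
Each $T_O$ is invariant. The function $(z,m,y)\mapsto\mathbf 1_W(z,my)$ is locally constant, so the sets $T_O$ cover $M^2$.

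Take a finite subcover and intersect the corresponding neighbourhoods. This gives one $O$ with $T_O=M^2$. Applying this to the preimages of $B_0,\dots,B_n$, and taking $z=1$, proves equicontinuity at $x$.

By Theorem A, $M$ has an ultrametric $d$ as in (BS). Put
$$\rho_n=\{(x,y):d(x,y)\le2^{-n}\},\qquad S_n=M/\rho_n.$$
By Lemma 1, $M$ is the endomorphism monoid of a structure with countable sorts $S_n$. Its automorphism group is $G$.

**Step 2: this structure is ω-categorical.** The preimages of the $G$-orbits on $S_m\times S_n$ partition $M^2$ into nonempty invariant open sets. So there are finitely many such orbits. Consequently the stabiliser
$$V_m=G\cap[1]_{\rho_m}$$
of the point $[1]_{\rho_m}\in S_m$ has finitely many orbits on every $S_n$.

Suppose $G$ has finitely many orbits on a finite product of sorts $P$. The stabiliser of any $p\in P$ is open in $G$, so it contains some $V_m$. It therefore has finitely many orbits on $S_n$. Thus $G$ has finitely many orbits on $P\times S_n$. Induction on the number of factors finishes this step.

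**Step 3: one sort suffices under (iii).** Let $W$ witness (iii). The relations $\rho_n$ are invariant and clopen, and they decrease to the diagonal. By compactness, $\rho_N\subseteq W$ for some $N$.

For $a\in M$, let $\eta_a=\{(x,y):xa\mathrel{\rho_N}ya\}$. These sets are invariant and clopen. Their intersection is a congruence contained in $\eta_1=\rho_N\subseteq W$, so it is the diagonal. By compactness again, for each $n$ there is a finite $A\subseteq M$ with
$$\bigcap_{a\in A}\eta_a\subseteq\rho_n.$$

Thus agreement on a suitable finite subset of $S_N$ forces $d$-distance at most $2^{-n}$. So the continuous homomorphism $M\to S_N^{S_N}$ is a topological embedding, and its image is closed because $d$ is complete. By Step 2, $G$ has finitely many orbits on each power of $S_N$. ∎

**Two remarks on sharpness.** First, $M^2$ cannot be replaced by $M$ in (ii). For $M=G=\operatorname{Sym}(\mathbb N)$, the space $G\backslash M$ is a point, whereas $G\backslash M^2\cong G$ is not compact.

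Second, "Polish" cannot be weakened to "separable metrisable". Let $M\subseteq\mathbb N^{\mathbb N}$ consist of the permutations and the maps with co-infinite image, and let $d$ be the standard ultrametric. Fix an injection $e$ with co-infinite image. Every $[x,y]$ with $x,y\in\mathbb N^{\mathbb N}$ has $\delta_d$-distance $0$ from $[ex,ey]$, so $M$ inherits (ii) from $\mathbb N^{\mathbb N}$. If $M$ were Polish, Lemma 2 and Proposition 4 would make it $d$-complete. But it is a proper dense subset of $\mathbb N^{\mathbb N}$.

## 5. Proof of Theorem C

The use of $\mathbf\Sigma^1_2$-completeness to exclude simple characterisations follows the example of [TV]. The reduction below is direct.

### A construction

Let $D$ be the vertex set of a countable tree with edge set $E$, where each edge $e$ has ends $e^-$ and $e^+$. Let $Y$ be a Polish space with clopen subsets $K_e$ for $e\in E$. Form the topological sum
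$$\{0,1\}\sqcup E\sqcup D\sqcup Y,$$
with the first three summands discrete. Let $1$ be the identity. For $e\in E$ and $y\in Y$, put
$$ey=ye=\begin{cases}e^+&\text{if }y\in K_e,\\ e^-&\text{otherwise.}\end{cases}$$
All other products of non-identity elements are $0$.

Any product of three non-identity elements is $0$ under either bracketing, so multiplication is associative. It is continuous because each $K_e$ is clopen. We obtain a commutative Polish monoid with the following property:

> **(∗)** A left congruence that relates a point of $K_e$ to a point of $Y\setminus K_e$ also relates $e^-$ to $e^+$.

Now let $I\subseteq E$. Let $\sigma$ be an equivalence relation on $Y$ with open classes, such that $K_e$ is a union of $\sigma$-classes for every $e\in I$. Define $\rho(\sigma,I)$ to have as its classes:

- the $\sigma$-classes;
- the components of the tree after the edges in $I$ are deleted;
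- the singletons of $E\cup\{0,1\}$.

This is an open left congruence. The only nontrivial case is multiplication of $\sigma$-related points by an edge $e$. The products are equal if $e\in I$. Otherwise they lie in $\{e^-,e^+\}$, which is contained in one component.

### The monoids $M_X$

Let $Z=2^\omega\times\omega^\omega$, with first projection $\pi$. Let $\omega\cup\{\infty\}$ be a convergent sequence. For closed $X\subseteq Z$, put
$$Y_X=(Z\times\omega)\cup(X\times\{\infty\}),$$
a closed subspace of $Z\times(\omega\cup\{\infty\})$. Fix a compatible complete ultrametric $r\le1$ on the latter space.

Enumerate $2^{<\omega}$ without repetition as $s_0,s_1,\dots$. Take as the tree the ray $v_0,v_1,\dots$, with edges $e_i$ from $v_i$ to $v_{i+1}$. Put
$$K_{e_i}=K_i=\{(c,z,i):s_i\text{ is an initial segment of }c\}.$$
Let $M_X$ be the resulting monoid. It is a closed submonoid of $U:=M_Z$.

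**Lemma 5.** *$M_X$ is representable if and only if $\pi(X)\ne2^\omega$.*

*Proof.* Suppose $\pi(X)=2^\omega$, and let $\rho$ be an open left congruence. We claim that $v_i\mathrel\rho v_{i+1}$ for all but finitely many $i$.

Otherwise there is an infinite set of exceptions along which $c_i=s_i000\cdots$ converges to some $c$. Choose $z$ with $(c,z)\in X$. Along this set, the points $(c_i,z,i)\in K_i$ converge to $(c,z,\infty)$, which lies in no $K_i$. They are eventually $\rho$-related to this limit, contradicting (∗).

So the divergent sequence $(v_i)$ is Cauchy for every family of open left congruences. By Lemma 1, $M_X$ is not representable.

Now suppose $c\notin\pi(X)$. Put
$$I_n=\{e_i: i\le n\text{ or }s_i\text{ is an initial segment of }c\}.$$
The family $(K_e)_{e\in I_n}$ is locally finite in $Y_X$. This is clear at points of $Z\times\omega$. At a point $(c',z,\infty)\in Y_X$, choose $l$ with $c'|l\ne c|l$. The points whose first coordinate extends $c'|l$ form a neighbourhood. It misses $K_i$ whenever $s_i$ is an initial segment of $c$ of length at least $l$.

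Let $\sigma_n$ relate two points if their $r$-distance is at most $2^{-n}$ and they lie in the same sets $K_e$ for $e\in I_n$. By local finiteness its classes are open. The relations $\rho_n=\rho(\sigma_n,I_n)$ form a basic family; note that $\{v_i\}$ is a $\rho_n$-class for $n\ge i$.

Since $I_0$ is infinite, every $\rho_0$-class outside $Y_X$ is finite. A Cauchy net is therefore either eventually constant, or eventually in $Y_X$ and $r$-Cauchy. In both cases it converges. By Lemma 1, $M_X$ is representable. ∎

### Part 2

Take $X=Z$ and $I_n=\{e_0,\dots,e_n\}$ in the preceding definition of $\rho_n$. This gives a countable basic family on $U$. So $U$ embeds in $\mathbb N^{\mathbb N}$ and inherits a compatible left non-expansive ultrametric. By Lemma 5, $U$ is not representable.

Define another metric on $U$ by
$$d(v_i,v_j)=\min\Big\{1,\sum_{i\le l<j}\frac1{l+1}\Big\}\qquad(i\le j),$$
$$d(y,y')=\max\Big\{r(y,y'),\ \sup_i\frac{|\mathbf 1_{K_i}(y)-\mathbf 1_{K_i}(y')|}{i+1}\Big\}\qquad(y,y'\in Y_Z).$$
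All other distances between distinct points are $1$.

The supremum is a uniform limit of continuous functions, so $d$ is compatible. It is complete because $r$ is complete and the harmonic series diverges. It is left non-expansive because $d(e_iy,e_iy')$ is the $i$-th term of the supremum.

### Part 1: hardness

Let $S\subseteq\omega^\omega$ be $\mathbf\Sigma^1_2$, and let $Q\subseteq2^\omega$ be the set of eventually zero sequences. Since $2^\omega\setminus Q$ is homeomorphic to $\omega^\omega$, the set $S$ is the projection of a coanalytic set
$$B\subseteq\omega^\omega\times(2^\omega\setminus Q).$$
The complement of $B$ in $\omega^\omega\times2^\omega$ is analytic. So it is the projection of the set of branches of a tree $T$ on $\omega\times2\times\omega$.

For $p\in\omega^\omega$, let $X_p\subseteq Z$ be the closure of
$$\{(s000\cdots,\ t000\cdots):\ n\in\omega,\ (p|n,s,t)\in T\}.\tag{2}$$
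We claim that $\pi(X_p)=\{c:(p,c)\notin B\}$.

If $(p,c,z)$ is a branch of $T$, then $(c,z)\in X_p$. Conversely, let $(c,z)\in X_p$. If $c\in Q$, then $(p,c)\notin B$ by the choice of $B$. Otherwise, take any of the infinitely many $n$ with $c(n-1)=1$. Some point of (2) agrees with $(c,z)$ in the first $n$ places, and its string $s$ must have length at least $n$. Hence $(p|n,c|n,z|n)\in T$. So $(p,c,z)$ is a branch, and the claim follows.

By Lemma 5, $p\in S$ if and only if $M_{X_p}$ is representable.

An open set $O\subseteq U$ meets $M_{X_p}$ exactly when it meets $M_\emptyset$ or contains $(c,z,\infty)$ for some $(c,z)$ in (2). This is an open condition on $p$. So $p\mapsto M_{X_p}$ is a Borel map into $F(U)$, and it is the required reduction.

### Part 1: the upper bound

Let $U$ now be any Polish monoid, with a compatible complete metric $r$. A closed submonoid $M$ is representable if and only if there are open sets $O_{n,j}\subseteq U$ such that the relations
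$$\rho_n=\bigcup_{j\in\omega}(O_{n,j}\cap M)^2$$
satisfy the following conditions.

- They form a decreasing sequence of left congruences on $M$.
- For all $x\in M$ and $k\in\omega$, some $[x]_{\rho_n}$ lies in the $r$-ball of radius $2^{-k}$ about $x$.
- Every sequence with $x_n\mathrel{\rho_n}x_{n+1}$ for all $n$ is $r$-Cauchy.

Indeed, the first two conditions say that the family is basic. The third is then equivalent to completeness. It clearly follows from completeness. Conversely, a Cauchy net determines a decreasing sequence of clopen classes. A sequence of representatives of these classes converges to a point of their intersection, and the net converges to that point. So the criterion follows from Lemma 1.

The open sets are coded by one real, using a countable base. Membership $x\in M$ is Borel in $(x,M)$. Thus each condition is coanalytic in $M$ and the code, and so is being a submonoid. Quantifying existentially over the code gives a $\mathbf\Sigma^1_2$ set.

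### Part 3

Take the tree with vertices $v_s$ for $s\in\omega^{<\omega}$, and edges from $e^-=v_s$ to $e^+=v_{s^\frown k}$. Let
$$Y_n=\{y_s:s\in\omega^n\}\cup\{\infty_n\},$$
where the points $y_s$ are isolated and the neighbourhoods of $\infty_n$ are the cofinite sets containing it. Put $Y=\bigsqcup_nY_n$, and let $K_e=\{y_s\}$ when $e^-=v_s$. The resulting monoid $L$ is countable and locally compact.

**Fewer than $\mathfrak b$ congruences do not suffice.** An open left congruence $\rho$ relates $y_s$ to $\infty_{n+1}$ for all but finitely many $s\in\omega^{n+1}$. Let $f_\rho(n)$ bound the last entries of the exceptions.

Given a family $\mathcal R$ of size less than $\mathfrak b$, choose $c\in\omega^\omega$ eventually strictly above each $f_\rho$, $\rho\in\mathcal R$. By (∗), each $\rho\in\mathcal R$ relates $v_{c|n}$ to $v_{c|(n+1)}$ for all large $n$. So $(v_{c|n})_n$ is a divergent $\mathcal R$-Cauchy sequence.

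**There is a complete basic family of size at most $\mathfrak b$.** Suppose $J\subseteq\omega^{<\omega}$ meets each level in a finite set. Let $\sigma_J$ have as its classes the singletons $\{y_s\}$ for $s\in J$, and the remainder of each $Y_n$. Put
$$\rho_J=\rho\big(\sigma_J,\ \{e:e^-=v_s\text{ for some }s\in J\}\big).$$
Take an unbounded family $(f_\alpha)_{\alpha<\mathfrak b}$. Let $J_\alpha$ consist of the strings $s$ whose entries are all at most $f_\alpha(|s|)$. Let $\mathcal R$ consist of the $\rho_J$ for which $J$ is a finite union of sets $J_\alpha$ and finite sets. This family is directed, and the finite sets $J$ already give a base.

Suppose some $\mathcal R$-Cauchy net diverges. It has no cluster point, so it cannot eventually lie in a compact set $Y_n$ or in a singleton. It therefore eventually lies in the tree.

Write $D_s=\{v_t:t\text{ extends }s\}$. If $J$ contains $s$ and its predecessor (if any), every $\rho_J$-class meeting $D_s$ is either $\{v_s\}$ or a subset of some $D_{s^\frown k}$. By induction we find $c\in\omega^\omega$ such that the net eventually lies in each $D_{c|n}$.

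By unboundedness, there is $\alpha$ with $f_\alpha(n)\ge\max_{i<n}c(i)$ for infinitely many $n$. For these $n$ we have $c|n\in J_\alpha$, so $D_{c|(n+1)}$ is a union of $\rho_{J_\alpha}$-classes. The $\rho_{J_\alpha}$-class that eventually contains the net thus lies in $\bigcap_nD_{c|n}=\emptyset$, a contradiction.

Lemma 1 now gives part 3. ∎

## 6. Clones

A topological clone $C$ is the topological sum of spaces $C^{(k)}$, $k\ge1$, with continuous composition. We write $x_1,x_2,\dots$ for the projections. A pseudometric on $C^{(k)}$ is *left non-expansive* if
$$d\big(h(f_1,\dots,f_m),h(g_1,\dots,g_m)\big)\le\max_i d(f_i,g_i)$$
for all $m$ and all $h\in C^{(m)}$.

Theorem 5 of [BS] asserts that $C$ is the polymorphism clone of a countable structure whenever it is separable and has a compatible complete left non-expansive ultrametric that is *projection right invariant*. The last condition means that distances are unchanged by injective renaming of variables.

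**Counterexample.** Let $C^{(k)}$ consist of the affine maps $c+\sum_{i\le k}a_ix_i$ over the ring $\mathbb Z_2$ of 2-adic integers. Use the maximum 2-adic distance between coefficients, and distance $1$ between different arities. All the hypotheses hold. In particular, left non-expansiveness follows from $|a_i|_2\le1$.

However, continuum many unary operations $u$ satisfy $u(x_1)=u(x_2)$. In a function clone on a countable set, only countably many do, since they are the constants. So $C$ is not even abstractly isomorphic to such a clone.

The gap in [BS] is that the proposed representation does not send projections to projections: it replaces the level $n_i$ of an argument by $\min_jn_j$. Actions of a monoid can be combined by disjoint union, but actions of a clone generally cannot. We use a restricted product instead.

For $f\in C^{(k)}$, let $f^+\in C^{(k+1)}$ be $f$ with a dummy last variable.

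**Theorem D.** *A topological clone $C$ is topologically isomorphic to the polymorphism clone of a countable structure if and only if it is separable and there exist an equivalence relation $\theta$ on $C^{(1)}$ with open classes, and continuous left non-expansive ultra-pseudometrics $d_k$ on $C^{(k+1)}$, such that for every $k\ge1$:*

- *(a) $(f,g)\mapsto d_k(f^+,g^+)$ is a compatible complete metric on $C^{(k)}$;*
- *(b) $d_k\big(u(x_{k+1}),v(x_{k+1})\big)=0$ whenever $u\mathrel\theta v$.*

*Proof.* Let $C$ be a closed clone on a countable set $\Omega$. It is separable. Fix $o\in\Omega$, and let $u\mathrel\theta v$ mean $u(o)=v(o)$. Enumerate $\Omega^k$ as $t_0,t_1,\dots$. Put $d_k(f,g)=2^{-n}$ for the least $n$ with $f(t_n,o)\ne g(t_n,o)$, and put $d_k(f,g)=0$ if there is none. These data have all the stated properties.

Conversely, suppose the data are given. For $j=(k,n)$, let $A_j$ be the quotient of $C^{(k+1)}$ by the relation $d_k\le2^{-n}$. The classes are open, so $A_j$ is countable. By left non-expansiveness,
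$$h([f_1],\dots,[f_m])=[h(f_1,\dots,f_m)]$$
defines an action of $C$ on $A_j$. For fixed arguments, its value is locally constant in $h$.

Let $C$ act coordinatewise on $\prod_jA_j$, and let $o$ be the point with coordinates $o_{(k,n)}=[x_{k+1}]$. By (b), the point $u(o)$ depends only on the $\theta$-class of $u\in C^{(1)}$. There are countably many such classes. Hence
$$A=\Big\{a\in\prod_jA_j:\ a\text{ differs from some }u(o)\text{ in only finitely many coordinates}\Big\}$$
is countable.

Suppose $a_1,\dots,a_m\in A$ agree with $u_1(o),\dots,u_m(o)$ outside a finite set $J$. Then $h(a_1,\dots,a_m)$ agrees with $h(u_1,\dots,u_m)(o)$ outside $J$. So $A$ is invariant.

Moreover, $h(a_1,\dots,a_m)$ is determined by its coordinates in $J$ and by the $\theta$-class of $h(u_1,\dots,u_m)$. Both are locally constant in $h$. We obtain a continuous homomorphism $\xi$ from $C$ to the clone of all operations on the discrete set $A$.

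Fix $j=(k,n)$. For $i\le k$, let $b_i\in A$ be $o$ with its $j$-th coordinate replaced by $[x_i]$. For $f\in C^{(k)}$, the $j$-th coordinate of $f(b_1,\dots,b_k)$ is $[f^+]$. So if $\xi(f)$ and $\xi(g)$ agree on this one tuple, then $d_k(f^+,g^+)\le2^{-n}$.

By (a), $\xi$ is therefore a topological embedding. If $\xi(f_i)$ converges pointwise, then $(f_i)$ is Cauchy for the metric in (a), and so converges in $C$. Hence the image of $\xi$ is closed. ∎

Theorem D contains the monoid theorem. Given $d\le1$ as in (BS), take the essentially unary clone $C^{(k)}=M\times\{1,\dots,k\}$, and let $\theta$ have one class. Let $d_k$ equal $d$ on each of the first $k$ copies of $M$, equal $0$ on the last copy, and equal $1$ between copies.

It also gives a class of clones for which the criterion of [BS] is valid, even without projection right invariance.

**Corollary 6.** *Suppose $\{v(u):v\in C^{(1)}\}$ is discrete for some $u\in C^{(1)}$; for example, suppose $C$ is idempotent. Then $C$ is topologically isomorphic to the polymorphism clone of a countable structure if and only if each $C^{(k)}$ is separable and has a compatible complete left non-expansive ultrametric $r_k$.*

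*Proof.* Necessity is clear. For sufficiency, let $v\mathrel\theta w$ mean $v(u)=w(u)$. The classes are open by discreteness. Put
$$d_k(f,g)=r_k\big(f(x_1,\dots,x_k,u(x_1)),\ g(x_1,\dots,x_k,u(x_1))\big).$$
This is a continuous left non-expansive ultra-pseudometric. It satisfies (b), and it satisfies (a) because $d_k(f^+,g^+)=r_k(f,g)$. ∎
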